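\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\Op}{\mathop{\mathrm{Op}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Multilinear pseudo-differential operators]
{Boundedness of multilinear pseudo-differential operators with $S^m_{\rho,\delta}$ symbols on Sobolev spaces: the complete range}
\author{Claude}
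\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when all $N$-linear pseudo-differential operators with symbols in the H\"ormander class $S^m_{\rho,\delta}$ are bounded from $h^{p_1}_{s_1}\times\dots\times h^{p_N}_{s_N}$ to $h^p_s$. The characterization covers all $0\le\rho,\delta\le1$, all exponents in $(0,\infty]$ and all real smoothness indices, and it decides every endpoint. The special case $N=2$, $\rho=\delta=0$ closes the gap between the sufficient and the necessary conditions of Shida.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$. To a symbol $\sigma(x,\xi)$, where $x\in\R^n$ and $\xi=(\xi_1,\dots,\xi_N)\in(\R^n)^N$, we associate the operator
\[
T_\sigma(f_1,\dots,f_N)(x)=\frac1{(2\pi)^{Nn}}\int e^{ix\cdot(\xi_1+\dots+\xi_N)}\sigma(x,\xi)\prod_{j=1}^N\widehat f_j(\xi_j)\,d\xi,\qquad f_j\in\Sh(\R^n).
\]

\begin{dfn}
Let $m\in\R$ and $0\le\rho,\delta\le1$. A smooth function $\sigma$ belongs to $S^m_{\rho,\delta}(N)$ if, for all multi-indices $\alpha,\beta$,
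\[
|\pa_x^\alpha\pa_\xi^\beta\sigma(x,\xi)|\le C_{\alpha,\beta}(1+|\xi|)^{m+\delta|\alpha|-\rho|\beta|}.
\]
For $N=2$ this class is also written $BS^m_{\rho,\delta}$.
\end{dfn}

For $0<p<\infty$ let $h^p_s=(I-\Delta)^{-s/2}h^p$, where $h^p$ is the local Hardy space. \emph{Throughout the paper $h^\infty_s$ stands for $bmo_s=(I-\Delta)^{-s/2}bmo$.} We study the inclusion
\begin{equation}\label{bdd}
\Op(S^m_{\rho,\delta}(N))\subset B(h^{p_1}_{s_1}\times\dots\times h^{p_N}_{s_N}\to h^p_s).
\end{equation}
It means that every $\sigma$ in the class satisfies $\|T_\sigma(f_1,\dots,f_N)\|_{h^p_s}\le C_\sigma\prod_j\|f_j\|_{h^{p_j}_{s_j}}$ for Schwartz functions $f_j$.

Most earlier work deals with spaces of smoothness zero. For $\rho=\delta=0$ the critical order was found by Miyachi-Tomita \cite{MT1} and Kato-Miyachi-Tomita \cite{KMT}. For $N=2$ and $1/p=1/p_1+1/p_2$, estimates from $H^{p_1}\times H^{p_2}$ to $L^p$ were proved by Miyachi-Tomita \cite{MT2,MT3} for $\delta\le\rho<1$ and by Wang \cite{Wang} for $\rho<\delta<1$; see Park-Tomita \cite{PT} for $N$-linear estimates. Leibniz-type rules with positive smoothness are given in \cite{BT,KT,NT}. The pointwise product, which is the model operator for $\rho=1$, is treated in \cite{ST,RS}. For independent indices $s_1,s_2,s$, the closest result is the following theorem of Shida. It has an $N$-linear analogue on Besov spaces \cite{Shida2}.

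\begin{thmA}[\cite{Shida}]
Let $N=2$, $\rho=\delta=0$ and $1/p\le1/p_1+1/p_2$. Set
\[
m_c=\min\Big\{\frac np,\frac n2\Big\}-\max\Big\{\frac n{p_1},\frac n2\Big\}-\max\Big\{\frac n{p_2},\frac n2\Big\}
\]
and $\kappa=m_c+s_1+s_2-s-m$. If \eqref{bdd} holds, then $\kappa\ge0$ and
\begin{equation}\label{shida}
s_j\le\max\Big\{\frac n{p_j},\frac n2\Big\}+\kappa\quad(j=1,2),\qquad s\ge-\max\Big\{n-\frac np,\frac n2\Big\}-\kappa.
\end{equation}
Conversely, \eqref{bdd} holds if $\kappa>0$ and \eqref{shida} is satisfied, or if $\kappa=0$ and all inequalities in \eqref{shida} are strict.
\end{thmA}

Our aim is to decide \eqref{bdd} for all values of the parameters. We use the index $j=0$ for the target space. Put $\gamma=\max\{\rho,\delta\}$ and
\[
u_0=n-\frac np,\quad s_0=-s,\quad\gamma_0=\gamma;\qquad u_j=\frac n{p_j},\quad\gamma_j=\rho\quad(1\le j\le N).
\]
For $0\le j\le N$ and an upper index $\eta\in\{0,1\}$, put
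\[
v_j=\max\Big\{u_j,\frac n2\Big\},\qquad c_j^\eta=(1-\gamma_j)v_j+\eta\rho u_j-s_j,\qquad d_j^\eta=\max\{0,\ \rho(\eta u_j-s_j),\ c_j^\eta\}.
\]
If $\gamma_j=\rho$, then
\begin{equation}\label{cd}
c_j^\eta=(1-\rho)(v_j-s_j)+\rho(\eta u_j-s_j),\qquad d_j^\eta=\max\{0,c_j^\eta\},
\end{equation}
where the second formula follows from the first and $\eta u_j\le v_j$. For $K\subset\{0,\dots,N\}$, with complements taken in $\{0,\dots,N\}$, set
\begin{align*}
m_\eta(K)&=(1-\gamma+\eta\rho)n-\sum_{j\in K}c_j^\eta-\sum_{j\notin K}d_j^\eta,\\
H_\eta(K)&=\{1\le j\le N:\ j\in K\text{ or }d_j^\eta>0\}.
\end{align*}

\begin{dfn}
If $\delta<1$, the \emph{admissible} sets are the two-element subsets of $\{0,\dots,N\}$. If $\delta=1$, they are $\{1\},\dots,\{N\}$. An index $j\in\{0,\dots,N\}$ is \emph{borderline} if
\[
\big(\rho>0,\ s_j=u_j<n,\ c_j^1\le0\big)\qquad\text{or}\qquad\big(\gamma_j=0,\ s_j=v_j<n\big).
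\]
\end{dfn}

The following two theorems are the main results.

\begin{thm}\label{main1}
Let $0\le\rho,\delta\le1$, $0<p,p_1,\dots,p_N\le\infty$ and $m,s,s_1,\dots,s_N\in\R$. Suppose that $1/p\le\sum_j1/p_j$ and that every admissible set $K$ satisfies the following conditions.
\begin{itemize}
\item[(C1)] $m\le m_0(K)$ and $m\le m_1(K)$.
\item[(C2)] $m<m_1(K)$ if some $j\notin K$ is borderline.
\end{itemize}
If $\delta=1$, suppose also the following for every $K=\{a\}$, $1\le a\le N$.
\begin{itemize}
\item[(C3)] $m<m_0(K)$ if $s\le0$, $H_0(K)=\{a\}$, and either $p_a>1$ or $\rho=1$.
\item[(C4)] $m<m_1(K)$ if $0<\rho<1$, $p=\infty$, $s\ge0$ and $\sum_{j\in H_1(K)}1/p_j<1/q_s$, where $q_s=1$ for $s=0$ and $q_s=2$ for $s>0$.
\end{itemize}
Then \eqref{bdd} holds.
\end{thm}

\begin{thm}\label{main2}
Conversely, \eqref{bdd} implies $1/p\le\sum_j1/p_j$ and all the other conditions of Theorem \ref{main1}.
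\end{thm}

For the usual bilinear classes the answer takes the form of Theorem A.

\begin{cor}
Let $N=2$, $0\le\delta\le\rho\le1$ and $\delta<1$. Set
\[
\Lambda=\frac n{p_1}+\frac n{p_2}-\frac np,\qquad\kappa=(1-\rho)m_c-\rho\Lambda+s_1+s_2-s-m.
\]
Then \eqref{bdd} holds if and only if $\Lambda\ge0$, $\kappa\ge0$,
\[
s_j\le(1-\rho)v_j+\rho\min\{\Lambda,u_j\}+\kappa\qquad(j=0,1,2),
\]
and $\kappa>0$ whenever a borderline index exists.
\end{cor}

Indeed, if $j$ is the index outside $K$, then $m_\eta(K)-m=\kappa+(1-\eta)\rho\Lambda+\min\{0,c_j^\eta\}$, and here a borderline index has $c^1_j=0$.

We add two remarks.

First, the corollary settles the cases left open in Theorem A. When $\kappa=0$, equality in the condition on $s_j$ in \eqref{shida} is allowed exactly when $p_j\le1$. Equality in the condition on $s$ is allowed exactly when $p=\infty$.

Secondly, the numbers $m_\eta(K)$ have a simple meaning. The set $K$ lists functions that carry the largest frequency $2^k$. The three entries of $d_j^\eta$ correspond to placing the $j$-th function at frequency $1$, $2^{\rho k}$ or $2^k$. For $\eta=0$ the high-frequency functions are spread over a unit cube, and for $\eta=1$ they are concentrated on a cube of side $2^{-\rho k}$.

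The proof uses neither symbolic calculus nor interpolation. The decomposition into frequency cubes of side $2^{\rho k}$ and the square function estimate \eqref{bessel} are taken from \cite{MT2}, and the use of Young's inequality on the lattice follows \cite{KMT,Shida2}. The main task is to sum over $k$ without loss. We do this in the sequence spaces of Frazier-Jawerth \cite{FJ}.

Section \ref{sec2} contains the facts on function spaces and three summation lemmas. Section \ref{sec3} gives pointwise bounds for the dyadic pieces of $T_\sigma$. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{sec4} and \ref{sec5}. A routine localization is carried out in the Appendix.

\section{Preliminaries}\label{sec2}

\subsection{Basic notations}
We write $\la x\ra=(1+|x|^2)^{1/2}$, $t_+=\max\{t,0\}$, and $[t]$ for the integer part. The \emph{spectrum} of $f$ is the support of $\widehat f$. The dyadic cubes of side $2^{-l}$ form the family $\D_l$, and a cube $P$ has side $\ell(P)$ and center $x_P$. We fix $M$, large in terms of all exponents and smoothness indices, and put
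\[
\omega(x)=\la x\ra^{-M},\qquad L_k=2^{[\rho k]},\qquad R_k=2^{[\gamma k]}\qquad(k\ge0).
\]

Let $\psi$ be smooth, radial and nonincreasing, equal to $1$ for $|\xi|\le5/4$ and to $0$ for $|\xi|\ge3/2$. Put $S_l=\psi(2^{-l}D)$ for $l\ge0$, $S_l=0$ for $l<0$, and $\Delta_l=S_l-S_{l-1}$. Let $S_l^*f(x)=\sup_y(1+2^l|x-y|)^{-M/2}|S_lf(y)|$, and define $\Delta_l^*f$ likewise. Fix $\varphi\in C_0^\infty([-1,1]^n)$ with $\sum_{\nu\in\Z^n}\varphi(\cdot-\nu)=1$, and $\chi\in C_0^\infty([-3,3]^n)$ with $\chi=1$ on $[-2,2]^n$. We write $\Box^L_\nu=\varphi(D/L-\nu)$.

\subsection{Function spaces}
We have $h^p_s=F^s_{p,2}$ for $0<p\le\infty$. The following facts are standard; see \cite{Goldberg,Triebel,FJ,RS}.

\begin{itemize}
\item[(F1)] For $p<\infty$,
\[
\|f\|_{h^p_s}\approx\|2^{ls}\Delta_lf\|_{L^p(\ell^2)}\approx\|2^{ls}\Delta^*_lf\|_{L^p(\ell^2)},\qquad\|\sup_lS_l^*f\|_{L^p}\lesssim\|f\|_{h^p}.
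\]
For $p=\infty$, with $P$ dyadic,
\[
\sup_l2^{2ls}\|\Delta_lf\|_{L^\infty}^2\lesssim\|f\|_{h^\infty_s}^2\approx\sup_{\ell(P)\le1}\frac1{|P|}\int_P\sum_{2^l\ell(P)\ge1}2^{2ls}|\Delta_lf|^2.
\]
If $f_i\to f$ in $\Sh'$, then $\|f\|_{h^p_s}\lesssim\liminf\|f_i\|_{h^p_s}$ (Fatou property).

\item[(F2)] If $g_l$ has spectrum in $\{\la\xi\ra\approx2^l\}$, then $\|g_l\|_{h^p_s}\approx2^{ls}\|g_l\|_{L^p}$ and
\[
\Big\|\sum_lg_l\Big\|_{h^p_s}\lesssim\|2^{ls}g_l\|_{L^p(\ell^2)}\le\|2^{ls}g_l\|_{\ell^{\min\{p,2\}}(L^p)}.
\]
If $p<\infty$ and $s>(n/p-n)_+$, the displayed estimate also holds for spectra in $\{|\xi|\lesssim2^l\}$.

\item[(F3)] We have $h^p_s\hookrightarrow h^q_{s-n/p+n/q}$ for $p\le q\le\infty$. We have $L^1\hookrightarrow h^q_s$ if $q\ge1$ and $s<n/q-n$, or if $(q,s)=(\infty,-n)$. We have $\|\widehat f\|_{L^1}\lesssim\|f\|_{h^p_s}$ if $p\le2$ and $s>n/p$, or if $p\le1$ and $s=n/p$. For $1<p\le\infty$, $h^p_s$ is the dual of $h^{p'}_{-s}$.

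\item[(F4)] We have $\|\chi f\|_{h^p_s}\lesssim\|f\|_{h^q_s}$ for $p\le q\le\infty$. For $\theta=\varphi$ and for $\theta=\chi$, $\|f\|_{h^p_s}\approx\big\|\|\theta(\cdot-z)f\|_{h^p_s}\big\|_{\ell^p(z\in\Z^n)}$.
\end{itemize}
By the Fatou property, the series over $k$ below may be assumed finite.

\subsection{Regular sequences}
A sequence $F=(F_k)_{k\ge0}$ of nonnegative functions is \emph{regular} if $F_k(y)\le C(1+L_k|x-y|)^CF_k(x)$, where $C$ depends only on the fixed parameters. Sums and products of regular sequences are regular, and so is the constant sequence $\omega$. For regular $F$, $\theta\in\Sh$ and $\lambda\ge L_k$ we have
\begin{equation}\label{reg}
\lambda^n|\theta(\lambda\cdot)|*F_k\lesssim F_k,\qquad\|F_k\|_{L^\infty}\lesssim L_k^{n/r}\|F_k\|_{L^r}.
\end{equation}
Put $\|F\|_{\T^r_q}=\|F\|_{L^r(\ell^q)}$ if $r<\infty$ or $q=\infty$. Otherwise put, with $P$ dyadic,
\[
\|F\|_{\T^\infty_q}=\sup_{\ell(P)\le1}\Big(\frac1{|P|}\int_P\sum_{L_k\ell(P)\ge1}F_k^q\Big)^{1/q}.
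\]
On regular sequences these quasi-norms, up to constants, decrease as $q$ increases and dominate $\sup_k\|F_k\|_{L^r}$. If $\rho=0$, then $\T^\infty_q$ is equivalent to $L^\infty(\ell^q)$. If $\rho=1$ and $h\ge0$, then, with $F_k=0$ for $k<0$,
\begin{equation}\label{shift}
\|(F_{k-h})_k\|_{\T^r_2}\lesssim(1+h)\|F\|_{\T^r_2}.
\end{equation}

Regular sequences satisfy H\"older's inequality
\begin{equation}\label{holder}
\|FG\|_{\T^r_q}\lesssim\|F\|_{\T^{r_1}_{q_1}}\|G\|_{\T^{r_2}_{q_2}},\qquad\frac1r=\frac1{r_1}+\frac1{r_2},\quad\frac1q=\frac1{q_1}+\frac1{q_2}.
\end{equation}
This is clear for $\rho=0$. For $\rho>0$ and $Q\in\D_l$, put $F_Q=\max_{[\rho k]=l}F_k(x_Q)$. Then $\|F\|_{\T^r_q}$ is equivalent to the norm of $(F_Q)$ in a Frazier-Jawerth sequence space. By \cite[Proposition 2.7 and Corollary 5.6]{FJ}, for each $0<\varepsilon<1$ and $0<r,q\le\infty$ that norm is equivalent to the infimum of $\|(F_Q1_{E_Q})_Q\|_{L^r(\ell^q)}$ over sets $E_Q\subset Q$ with $|E_Q|>\varepsilon|Q|$. Intersecting almost optimal sets for $F$ and $G$ with $\varepsilon=3/4$ gives \eqref{holder}.

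Given numbers $e^0,e^1$, we write $G\in\Cl_q[e^\eta]$ if $G_k$ is majorized by a bounded number of terms $2^{k\beta}F_k$, where $F$ is regular and, for some $0<r\le\infty$,
\[
\|F\|_{\T^r_q}\lesssim1,\qquad\beta+\eta\rho\,n/r\le e^\eta\quad(\eta=0,1).
\]
The numbers $\beta,r$ may differ from term to term, but they depend only on the fixed parameters. By \eqref{reg}, such a sequence satisfies $\|G_k\|_{L^\infty}\lesssim2^{ke^1}$. By \eqref{holder}, the quantities $e^\eta$ and $1/q$ add when such sequences are multiplied.

\begin{lem}\label{lemC}
Let $q\ge1$, $n/M<t\le\infty$, and let $G\in\Cl_q[e^\eta]$ with $e^0\le0$ and $e^1\le\rho n/t$. Then $\|\omega G\|_{\T^t_q}\lesssim1$. If $e^0<0$, then $\|\omega G\|_{\T^t_1}\lesssim1$.
\end{lem}

\begin{proof}
Consider one term $2^{k\beta}F_k$. If $r\ge t$, then $\|\omega F\|_{\T^t_q}\lesssim1$ by \eqref{holder}. The same bound holds if $r<t$ and $\rho=0$, since $\|F_k\|_{\ell^q}$ is then essentially constant on unit cubes. In these cases both assertions follow from $\beta\le e^0$.

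Let $r<t$ and $\rho>0$. Then $2^{k\beta}\lesssim L_k^{n/t-n/r}$. With $F^*=\sup_kF_k$ we have $F_k\lesssim\min\{F^*,L_k^{n/r}\}$. For $t<\infty$, summing two geometric series gives
\[
\sum_kL_k^{n/t-n/r}F_k\lesssim(F^*)^{r/t},
\]
which is the bound in $\T^t_1$. For $t=\infty$, apply this with $t_1=r+1$ to $F'_k=L_k^{n/t_1-n/r}F_k$. We obtain
\[
\frac1{|P|}\int_P\sum_{L_k\ell(P)\ge1}L_k^{-n/r}F_k\le|P|^{1/t_1-1}\int_P\sum_kF_k'\le\|F'\|_{\T^{t_1}_1}\lesssim1.\qedhere
\]
\end{proof}

\subsection{Key estimates}
Let $w_k(x)=L_k^n(1+L_k|x|)^{-2M}$ and
\[
E_kg=(w_k*|g|^2)^{1/2},\qquad\wt E_kg=2^{k(1-\rho)n/2}E_kg,\qquad A_kg=\sum_{\nu\in\Z^n}E_k\Box^{L_k}_\nu g.
\]
For any functions $g_k$, the sequences $E_kg_k$ and $A_kg_k$ are regular. For $\theta\in C_0^\infty$,
\begin{equation}\label{bessel}
\|\theta(D/L_k-\nu)g\|_{\ell^2_\nu}\lesssim E_kg,\qquad\|E_k\Box_\nu^{L_k}g\|_{\ell^2_\nu}\lesssim E_kg.
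\end{equation}
Indeed, the numbers $\theta(D/L_k-\nu)g(x)$ are the Fourier coefficients of the periodization of $y\mapsto\mathcal F^{-1}\theta(y)g(x-y/L_k)$. So Parseval's identity and the Schwarz inequality give the first estimate. The second follows from the first and $w_k*w_k\lesssim w_k$. In particular,
\begin{equation}\label{AE}
A_kg\lesssim(1+2^l/L_k)^{n/2}E_kg\quad\text{if $g$ has spectrum in }\{|\xi|\le2^{l+1}\}.
\end{equation}

For $p<2$, the next lemma is a localized form of Jawerth's embedding \cite{Jawerth}. A related gain in the summation exponent occurs for linear operators in \cite{Park}.

\begin{lem}\label{analysis}
Let $0<p\le\infty$, $s\in\R$, $v=\max\{n/p,n/2\}$ and $C_1\ge0$. For an integer $h\ge-C_1$, write $l=k-h$ and put
\[
F_k^h=2^{ls-(l-\rho k)(v-n/2)}E_k\Delta_lf\quad\text{if }l\ge\rho k-C_1,
\]
and $F_k^h=0$ otherwise. Then $\|F^h\|_{\T^p_2}\lesssim\|f\|_{h^p_s}$. If $\rho<1$, then also $\|F^h\|_{\T^p_p}\lesssim\|f\|_{h^p_s}$. Both bounds are uniform in $h$.
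\end{lem}

\begin{proof}
For $2\le p<\infty$, pair $\sum_k(F_k^h)^2$ with a function in $L^{(p/2)'}$, and use the Hardy-Littlewood maximal theorem and (F1). For $p=\infty$, the condition $L_k\ell(P)\ge1$ implies $2^l\ell(P)\gtrsim1$ and $w_k*1_P(y)\lesssim(1+|y-x_P|/\ell(P))^{-n-1}$, so we apply (F1) to the translates of $P$. In both cases the $\T^p_p$ bound follows from the $\T^p_2$ bound. For $p<2$ and $\rho=1$, use $E_k\Delta_lf\lesssim\Delta_l^*f$.

It remains to prove the $\T^p_p$ bound for $p<2$ and $\rho<1$; it implies the $\T^p_2$ bound. We consider only levels $l\ge0$ with $l\ge\rho k-C_1$, where $k=l+h$. Put $l'=\min\{l,[\rho k]\}$, so that $2^{l'}\approx L_k$. For $Q\in\D_l$ put $b_Q=2^{ls}\sup_Q|\Delta_lf|$. By (F1), the function $b^*=\sup_Qb_Q1_Q$ satisfies $\|b^*\|_{L^p}\lesssim\|f\|_{h^p_s}$. Splitting the convolution with $w_k$ over the cubes of $\D_{l'}$, and using $p/2\le1$ and $Mp>n$, we get
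\[
\|F_k^h\|_{L^p}^p\lesssim2^{-ln}\sum_{P\in\D_{l'}}\Big(\sum_{Q\in\D_l,\,Q\subset P}b_Q^2\Big)^{p/2}.
\]
Within each $P$, rank the cubes $Q\in\D_l$ by decreasing $b_Q$. Let $\mathcal Q_i$ consist of the cubes, of all levels, whose rank is at most $2^i$. A nonincreasing nonnegative sequence $(a_\nu)_{\nu\ge1}$ satisfies
\[
\Big(\sum_\nu a_\nu^2\Big)^{p/2}\le\sum_{i\ge0}2^{ip/2}a_{2^i}^p\le\sum_{i\ge0}2^{i(p/2-1)}\sum_{\nu\le2^i}a_\nu^p.
\]
Therefore
\begin{equation}\label{rank}
\sum_k\|F_k^h\|_{L^p}^p\lesssim\sum_{i\ge0}2^{i(p/2-1)}\sum_{Q\in\mathcal Q_i}b_Q^p|Q|.
\end{equation}

Let $Q_0\in\mathcal Q_i$ have level $l_0$, and let $l\ge l_0$. Then $l-l'\ge(1-\rho)(l-l_0)-C_1$, and $Q_0$ meets $\max\{1,2^{(l'-l_0)n}\}$ cubes of $\D_{l'}$. Hence the cubes of $\mathcal Q_i\cap\D_l$ contained in $Q_0$ have total measure at most
\[
|Q_0|\min\{1,\,C2^{i}2^{-(1-\rho)(l-l_0)n}\}.
\]
The sum over $l$ is $O((1+i)|Q_0|)$. Applying this to the maximal cubes among those $Q\in\mathcal Q_i$ with $b_Q>\lambda$, we find
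\[
\sum_{Q\in\mathcal Q_i,\ b_Q>\lambda}|Q|\lesssim(1+i)\,|\{b^*>\lambda\}|.
\]
So the inner sum in \eqref{rank} is $O((1+i)\|b^*\|_{L^p}^p)$. The series in $i$ converges because $p<2$.
\end{proof}

The next two lemmas concern the target space. The first sums high-frequency pieces.

\begin{lem}\label{synthesis}
Let $\delta<1$, let $h\ge-C_1$ be an integer, and write $l=k-h$. Suppose that $U_k=0$ unless $l\ge\gamma k$, that $U_k$ has spectrum in $\{2^{l-2}\le|\xi|\le2^{l+2}\}$, and that
\[
2^{ls+(l-\gamma k)(v_0-n/2)}\|\Box^{R_k}_\mu U_k\|_{\ell^2_\mu}\le F_k
\]
with $F$ regular. Then $\|\sum_kU_k\|_{h^p_s}\lesssim\|F\|_{\T^p_2}$, uniformly in $h$.
\end{lem}

\begin{proof}
Let $p\le2$, so that $v_0=n/2$. Take $\theta\in\Sh$ with compact spectrum and $|\theta|\ge1$ on $[-1,1]^n$. For $Q\in\D_{[\rho k]}$, the functions $\theta(L_k(\cdot-x_Q))\Box_\mu^{R_k}U_k$ have spectra with bounded overlap. By Plancherel's theorem and regularity, $g_k=2^{2ls}|U_k|^2$ satisfies $\mathbb E_kg_k\lesssim F_k^2$, where $\mathbb E_k$ denotes averaging over the cubes of $\D_{[\rho k]}$.

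We now use the concavity argument of martingale theory (cf.\ \cite{Burkholder}). Put $r=p/2$, $Y_k=\sum_{i\le k}\mathbb E_ig_i$ and $Y=\sup_kY_k$. Since $Y_k$ is constant on the cubes of $\D_{[\rho k]}$,
\[
\int\sum_kg_kY^{r-1}\le\int\sum_kg_kY_k^{r-1}=\int\sum_k(Y_k-Y_{k-1})Y_k^{r-1}\le\frac1r\int Y^r.
\]
H\"older's inequality gives $\int(\sum_kg_k)^r\lesssim\int Y^r\lesssim\|F\|_{\T^p_2}^p$, and (F2) applies.

Let $p>2$, so that $v_0=n/p'$. Take $g\in\Sh$ with $\|g\|_{h^{p'}_{-s}}\le1$. Let $E_k'$ be defined as $E_k$, with $\gamma$ in place of $\rho$. We have
\[
\int U_kg=\sum_{|i|\le3}\sum_\mu\int\Box_\mu^{R_k}U_k\cdot\chi(-D/R_k-\mu)\Delta_{l+i}g.
\]
By \eqref{bessel}, its modulus is $\lesssim\int F_kF_k'$, where
\[
F'_k=2^{-ls-(l-\gamma k)(v_0-n/2)}\sum_{|i|\le3}E_k'\Delta_{l+i}g\quad(l\ge\gamma k),
\]
and $F_k'=0$ otherwise. Apply Lemma \ref{analysis} to $g$ with $\gamma$ in place of $\rho$. If $\gamma<1$, we get $\|F'\|_{L^{p'}(\ell^{p'})}\lesssim1$, and we use $\|F\|_{L^p(\ell^p)}\lesssim\|F\|_{\T^p_2}$. If $\gamma=1$, then $\rho=1$, we get $\|F'\|_{\T^{p'}_2}\lesssim1$, and we use \eqref{holder}. In both cases $\sum_k\int F_kF'_k\lesssim\|F\|_{\T^p_2}$.
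\end{proof}

For the low-frequency pieces, define $t\in(0,\infty]$ by
\begin{equation}\label{deft}
\frac nt=s_++\min\Big\{n,\frac np-s\Big\}-\varepsilon',
\end{equation}
where $\varepsilon'$ is a sufficiently small positive number if $s_0=u_0<n$, and $\varepsilon'=0$ otherwise.

\begin{lem}\label{low}
Let $F$ be regular and $|V_k|\le\omega L_k^{-s_+}F_k$. If $s>0$ or $(p,s)=(\infty,0)$, assume also that $V_k$ has spectrum in $\{|\xi|\le2L_k\}$. Then $\|\chi\sum_kV_k\|_{h^p_s}\lesssim\|F\|_{\T^t_1}$. If $s>0$ and $\rho>0$, then $\T^t_1$ can be replaced by $\T^t_2$.
\end{lem}

\begin{proof}
Put $V=\sum_kV_k$ and normalize the norm of $F$ to be $1$. By (F4), it suffices to bound $V$ in $h^q_s$ for some $q\ge p$.

If $s<0$, then $1\le t<\infty$ and $\|V\|_{L^t}\lesssim1$. By (F3), $L^t\hookrightarrow h^q_s$, where $n/q=n/p-\varepsilon'$ if $t>1$ and $q=\max\{p,1\}$ if $t=1$. If $s=0$ and $p<\infty$, then again $\|V\|_{L^t}\lesssim1$. Here either $t>1$ and $t\ge p$, or $t=1>p$. In the latter case $\|\chi V\|_{h^p}\lesssim\|V\|_{L^1}$, by the weak type $(1,1)$ of the maximal operator and Kolmogorov's inequality.

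In the remaining cases $t\ge p$. If $\rho=0$, then $V$ has bounded spectrum and $\|V\|_{h^t_s}\approx\|V\|_{L^t}\lesssim1$. Let $\rho>0$. If $t=\infty$, then
\[
\Big|\int Vg\Big|\le\sum_k\int F_kL_k^{-s}S^*_{[\rho k]+1}g.
\]
By (F1), the regular sequence $L_k^{-s}S^*_{[\rho k]+1}g$ has norm $\lesssim\|g\|_{h^1_{-s}}$ in $\T^1_\infty$ if $s=0$, and in $\T^1_2$ if $s>0$. So \eqref{holder} and duality give the result. If $t<\infty$ and $n/t<n+s$, the last sentence of (F2) gives $\|V\|_{h^t_s}\lesssim1$.

We are left with $s>0$ and $n/t=n+s$, in which case $p<t<1$. Grouping the terms with $[\rho k]=i$, write $V=\sum_iV^{(i)}$ with $|V^{(i)}|\le\omega2^{-is}b_i$, where $b_i$ is constant on the cubes of $\D_i$ and $\|b\|_{L^t(\ell^2)}\lesssim1$. With $\theta_l(x)=2^{ln}(1+2^l|x|)^{-M}$ we have
\[
2^{ls}|\Delta_lV|\lesssim\omega\,Y_lb,\qquad Y_lb=\sum_{i\ge l-1}2^{(l-i)s}\theta_l*|b_i|.
\]
Since $\|\omega g\|_{L^p}\lesssim\|g\|_{L^{t,\infty}}$, it suffices to prove $\|Yb\|_{L^{t,\infty}(\ell^2)}\lesssim1$.

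By \cite[Theorem 7.2]{FJ}, $b=\sum_\nu\lambda_\nu b^\nu$, where $\sum|\lambda_\nu|^t\lesssim1$ and each $b^\nu$ is an atom. This means that, for some dyadic cube $P$, the function $b_i^\nu$ is supported in $P$ and vanishes unless $2^{-i}\le\ell(P)$, and that $\|b^\nu\|_{L^2(\ell^2)}\le|P|^{1/2-1/t}$. As $s>0$, we have $\|Yb^\nu\|_{L^2(\ell^2)}\lesssim|P|^{1/2-1/t}$. For $x\notin3P$,
\[
\sum_lY_lb^\nu(x)\lesssim\sum_l2^{ls}\theta_l(x-x_P)\sum_i2^{-is}\|b_i^\nu\|_{L^1}\lesssim\frac{\ell(P)^s|P|^{1-1/t}}{|x-x_P|^{n+s}}=|x-x_P|^{-n/t}.
\]
Hence $\|Yb^\nu\|_{L^{t,\infty}(\ell^2)}\lesssim1$. The inequality $\|\sum g_\nu\|_{L^{t,\infty}}^t\lesssim\sum\|g_\nu\|_{L^{t,\infty}}^t$, valid for $0<t<1$ by \cite{STW}, finishes the proof.
\end{proof}

\section{Multilinear pseudo-differential operators of $S_{\rho,\delta}$-type}\label{sec3}

We first majorize a dyadic piece of the operator by products of the functions $\wt E_kg_j$ and $A_kg_j$.

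\begin{prop}\label{pointwise}
Suppose that $|\pa_x^\alpha\pa_\xi^\beta\tau|\le C_{\alpha,\beta}\,\omega(x)^2\la\xi\ra^{m+\gamma|\alpha|-\rho|\beta|}$ for all $\alpha,\beta$. Let $g_1,\dots,g_N\in\Sh$ have spectra in $\{|\xi|\le2^{k+1}\}$, with $g_a=\Delta_kf_a$ for some $a$. Then $U=T_\tau(g_1,\dots,g_N)$ satisfies, for $b\ne a$,
\begin{align}
\|\Box_\mu^{R_k}U\|_{\ell^2_\mu}&\lesssim\omega^22^{k(m-(1-\gamma)n/2)}\,\wt E_kg_a\prod_{j\ne a}A_kg_j,\label{pw1}\\
\sup_\mu|\Box_\mu^{R_k}U|&\lesssim\omega^22^{k(m-(1-\gamma)n)}\,\wt E_kg_a\,\wt E_kg_b\prod_{j\ne a,b}A_kg_j,\label{pw2}\\
|\pa^\alpha U|&\lesssim\omega^22^{k(m+|\alpha|)}\,\wt E_kg_a\prod_{j\ne a}A_kg_j.\label{pw3}
\end{align}
\end{prop}

\begin{proof}
Write $L=L_k$ and $R=R_k$. After a smooth cutoff at scale $2^k$, we may assume that $\la\xi\ra\approx2^k$ on the support of $\tau$. For $\nu\in(\Z^n)^N$ put $\bar\nu=\sum_j\nu_j$ and
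\[
W_\nu=e^{-iL\bar\nu\cdot x}\,T_\tau(\Box^L_{\nu_1}g_1,\dots,\Box^L_{\nu_N}g_N).
\]
This is the operator with symbol $\tau(x,\xi+L\nu)\prod_j\chi(\xi_j/L)$ applied to the functions $e^{-iL\nu_j\cdot y}\Box^L_{\nu_j}g_j(y)$. By integration by parts and $L\le R$, the derivative $\pa_x^\alpha$ of its kernel is $O(\omega(x)^22^{km}R^{|\alpha|}\prod_jw_k(x-y_j))$. Since $w_k*|g|\lesssim E_kg$,
\begin{equation}\label{Wnu}
|\pa^\alpha W_\nu|\lesssim\omega^22^{km}R^{|\alpha|}\prod_jE_k\Box^L_{\nu_j}g_j.
\end{equation}
Only terms with $L|\nu|\lesssim2^k$ occur, so \eqref{pw3} follows from \eqref{Wnu} and \eqref{AE}.

Put $\mu'=\mu-L\bar\nu/R$. The inverse Fourier transform of $\varphi(\zeta-\mu')\la\zeta\ra^{-2n}$ is $O(\la\mu'\ra^{-2n}\la y\ra^{-C})$ for every $C$. Applying this multiplier, dilated by $R$, to $\la D/R\ra^{2n}W_\nu$, and using \eqref{Wnu} and regularity, we get
\[
|\Box^R_\mu(e^{iL\bar\nu\cdot x}W_\nu)|\lesssim\omega^22^{km}\la\mu-L\bar\nu/R\ra^{-2n}\prod_jE_k\Box^L_{\nu_j}g_j.
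\]
Fix $x$. For $\mu_j\in\Z^n$, let $B_j(\mu_j)$ be the sum of $E_k\Box^L_{\nu_j}g_j(x)$ over $\nu_j\in(R/L)(\mu_j+[0,1)^n)$. Then
\[
|\Box_\mu^RU(x)|\lesssim\omega(x)^22^{km}\big(\la\cdot\ra^{-2n}*B_1*\dots*B_N\big)(\mu).
\]
We have $\|B_j\|_{\ell^1}=A_kg_j(x)$, and by \eqref{bessel},
\[
\|B_j\|_{\ell^2}\lesssim(R/L)^{n/2}E_kg_j(x)\approx2^{-k(1-\gamma)n/2}\wt E_kg_j(x).
\]
Young's inequality gives \eqref{pw1} and \eqref{pw2}.
\end{proof}

Next we estimate the factors. Fix a small $\varepsilon>0$. Put $\wt d_j^\eta=d_j^\eta+\varepsilon$ if $j$ is borderline and either $\eta=1$ or $\rho=0$, and put $\wt d_j^\eta=d_j^\eta$ otherwise. For $0\le j\le N$ we have
\begin{align}
s_j=v_j<n\quad&\Longrightarrow\quad c_j^\eta<\wt d_j^\eta\quad(\eta=0,1),\label{room1}\\
\rho>0,\ s_j=u_j<n\quad&\Longrightarrow\quad\wt d_j^1>0.\label{room2}
\end{align}
Indeed, in \eqref{room1} we have $c_j^\eta=\eta\rho u_j-\gamma_jv_j\le0$. Equality requires either $\gamma_j=0$, or $\eta=1$, $\gamma_j=\rho>0$ and $u_j=v_j$. In both cases $j$ is borderline and $\wt d^\eta_j=\varepsilon$. In \eqref{room2}, either $c_j^1>0$ or $j$ is borderline.

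\begin{prop}\label{inputs}
Let $1\le j\le N$, and let $f\in\Sh$ be supported in a cube of side $6$ with $\|f\|_{h^{p_j}_{s_j}}\le1$. For each fixed integer $i\ge0$,
\[
\wt E_k\Delta_{k-i}f\in\Cl_2[c_j^\eta],\qquad A_kS_{k-i}f\in\Cl_\infty[\wt d_j^\eta].
\]
Moreover, the following hold.
\begin{enumerate}
\item If $\rho<1$ and $p_j\le1$, then $\Cl_2$ can be replaced by $\Cl_1$.
\item If $d_j^0>0$, then $\Cl_\infty$ can be replaced by $\Cl_2$.
\item If $\rho<1$, then the sequence $2^{-kc_j^1}\|\wt E_k\Delta_kf\|_{L^\infty}$ is bounded in $\ell^{p_j}$. If also $d_j^1>0$, so is $2^{-kd_j^1}\|A_kS_{k-i}f\|_{L^\infty}$.
\end{enumerate}
\end{prop}

\begin{proof}
The assertions on $\wt E_k$ follow from Lemma \ref{analysis} and \eqref{reg}, with $\beta=c_j^0$ and $r=p_j$.

If $s_j>v_j$ or $s_j=v_j\ge n$, then (F4) and (F3) give $\|\widehat f\|_{L^1}\lesssim1$. Hence $A_kS_{k-i}f\lesssim1$, which suffices because $d_j^\eta=0$. We now assume that $s_j<v_j$ or $s_j=v_j<n$. Put $l_0=\min\{k-i,[\rho k]\}$. By \eqref{AE},
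\[
A_kS_{k-i}f\lesssim E_kS_{l_0}f+\sum_{[\rho k]<l\le k}2^{(l-\rho k)n/2}E_k\Delta_lf=:X_k+X'_k.
\]
With $F^h$ as in Lemma \ref{analysis},
\begin{equation}\label{Xprime}
X_k'\le2^{kc_j^0}\sum_{0\le h\le k}2^{-h(v_j-s_j)}F_k^h.
\end{equation}
If $s_j<v_j$, this gives $X'\in\Cl_2[c_j^\eta]$. If $s_j=v_j$, we insert the factor $2^{\varepsilon_1(k-h)}\ge1$ with $\varepsilon_1>0$ small, and \eqref{room1} gives $X'\in\Cl_2[\wt d_j^\eta]$.

We have $X_k\lesssim S^*_{l_0}f$. By (F1), (F3) and (F4), the sequence $2^{-k\beta}X_k$ is bounded in $\T^r_\infty$ for the following values:
\[
\begin{array}{c|c|c|c|c}
 &s_j<0&0\le s_j<u_j&s_j=u_j&s_j>u_j\\\hline
\beta&-\rho s_j&0&0&0\\
n/r&u_j&u_j-s_j&\text{any small positive number}&0
\end{array}
\]
In each case $\beta+\eta\rho n/r=\rho(\eta u_j-s_j)_+\le d_j^\eta$, except for an arbitrarily small excess when $s_j=u_j$, $\eta=1$ and $\rho>0$. That excess is absorbed by \eqref{room2}. Thus $X\in\Cl_\infty[\wt d_j^\eta]$.

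Let $\rho<1$ and $d_j^\eta>0$. By \eqref{cd}, $s_j<v_j$ and $\rho(\eta u_j-s_j)_+<c_j^\eta=d_j^\eta$. So $X_k$ has geometric decay to spare, and (2) and (3) follow from \eqref{Xprime}, Lemma \ref{analysis} and \eqref{reg}. For (2), note that $d_j^1\ge d_j^0$.

Finally let $\rho=1$ and $d_j^0>0$, that is, $s_j<0$. For $l\le k$ we have $|\Delta_lf|\lesssim E_l\Delta_lf$ and $w_k*w_l\lesssim w_l$. Hence
\[
X_k\lesssim\sum_{l\le k}E_l\Delta_lf=2^{-ks_j}\sum_{0\le h\le k}2^{hs_j}F^0_{k-h},
\]
and (2) follows from \eqref{shift}.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec4}

By the Appendix, we may assume that $\sigma$ is supported in $x\in[-1,1]^n$ and that each $f_j$ is supported in a cube of side $6$ and has norm $1$. We must bound $T_\sigma(f_1,\dots,f_N)=\chi T_\sigma(f_1,\dots,f_N)$ in $h^p_s$. All constants below involve only finitely many seminorms of $\sigma$.

Note that $m_0(K)=m_1(K)$ when $\rho=0$. By (C1) and (C2), for small $\varepsilon$ and every admissible $K$,
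\begin{equation}\label{master}
m+\sum_{j\in K}c_j^\eta+\sum_{j\notin K}\wt d_j^\eta\le(1-\gamma+\eta\rho)n,\qquad\eta=0,1.
\end{equation}
We also record that $G\in\Cl_q[\eta\rho n-\wt d_0^\eta]$ implies
\begin{equation}\label{conseq}
2^{kc_0^0}G_k\in\Cl_q\big[\eta\rho n/p-(\wt d_0^\eta-c_0^\eta)\big],\qquad L_k^{s_+}G_k\in\Cl_q[\eta\rho n/t].
\end{equation}
The first holds because $c_0^\eta=c_0^0+\eta\rho(n-n/p)$. The second follows from \eqref{deft} and $d_0^\eta\ge\rho(\eta u_0-s_0)_+$, with \eqref{room2} absorbing $\varepsilon'$.

Expand each $f_j$ as $\sum_l\Delta_lf_j$, and sort the terms by the largest level $k$ and the first index $a$ attaining it. This gives
\begin{equation}\label{para}
T_\sigma(f_1,\dots,f_N)=\sum_{a=1}^N\sum_{k\ge0}T_\sigma(g_1,\dots,g_N),
\end{equation}
where $g_a=\Delta_kf_a$, $g_j=S_{k-1}f_j$ for $j<a$, and $g_j=S_kf_j$ for $j>a$. We fix $a$.

\subsection{The case $\delta<1$}
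Choose an integer $C_0$ with $2^{C_0}\ge8N$, and let $\sigma_k$ be the result of applying $S_{k-C_0}$ to $\sigma$ in the variable $x$. Since $\delta<1$, every derivative of $\sigma-\sigma_k$ is $O(2^{-Ck})$ on $\{\la\xi\ra\approx2^k\}$, for every $C$. The norms $\|g_j\|_{L^\infty}$ grow at most like a fixed power of $2^k$. Hence replacing $\sigma$ by $\sigma_k$ in the $k$-th term of \eqref{para} produces an error with bounded derivatives up to any prescribed order. After multiplication by $\chi$, this error is bounded in $h^p_s$. The symbols $\sigma_k$ satisfy the hypothesis of Proposition \ref{pointwise} uniformly in $k$, and they vanish for $k<C_0$.

Replace the functions $g_j$, $j\ne a$, one after another by $S_{k-C_0}f_j$. We obtain finitely many series $\sum_kU_k$, with $U_k=T_{\sigma_k}(g_1,\dots,g_N)$, of the following two types.
\begin{itemize}
\item[(I)] $g_j=S_{k-C_0}f_j$ for all $j\ne a$.
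\item[(II)] $g_b=\Delta_{k-i_b}f_b$ for some $b\ne a$, and $g_j=S_{k-i_j}f_j$ for $j\ne a,b$, with fixed shifts in $[0,C_0]$.
\end{itemize}

\medskip\noindent\textit{Estimate for type} (I).
The spectrum of $U_k$ lies in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$. Write the right side of \eqref{pw1} as $\omega^2G_k$. Proposition \ref{inputs} and \eqref{master} with $K=\{0,a\}$ give
\[
2^{k(s+(1-\gamma)(v_0-n/2))}G_k\in\Cl_2[\eta\rho n/p].
\]
Lemma \ref{lemC} and Lemma \ref{synthesis} with $h=0$ yield $\|\sum_kU_k\|_{h^p_s}\lesssim1$.

\medskip\noindent\textit{Estimate for type} (II).
The spectrum of $U_k$ lies in $\{|\xi|\lesssim2^k\}$. Write the right side of \eqref{pw2} as $\omega^2G_k$. Proposition \ref{inputs} and \eqref{master} with $K=\{a,b\}$ give
\[
G\in\Cl_1[\eta\rho n-\wt d_0^\eta].
\]

Suppose first that $s_0>v_0$ or $s_0=v_0=n$. By Lemma \ref{lemC},
\[
\sum_k\|\widehat U_k\|_{L^\infty}\lesssim\sum_k\sup_\mu\|\Box_\mu^{R_k}U_k\|_{L^1}\lesssim\|\omega G\|_{\T^1_1}\lesssim1.
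\]
For $q=\max\{p,2\}$ we have $n/q'=v_0$, so $\|\widehat g\|_{L^1}\lesssim\|g\|_{h^{q'}_{-s}}$ by (F3). By duality $\|\sum_kU_k\|_{h^q_s}\lesssim1$, and (F4) gives the required bound.

Suppose now that $s_0<v_0$ or $s_0=v_0<n$. We split
\[
U_k=S_{[\gamma k]}U_k+\sum_{[\gamma k]<l\le k+C}\Delta_lU_k.
\]
In the last sum, $\Box_\mu^{R_k}\Delta_lU_k$ is nonzero for $O(2^{(l-\gamma k)n})$ values of $\mu$, and it is $O(\omega G_k)$ by \eqref{reg}. Lemma \ref{synthesis} shows that the terms with $l=k-h$ contribute at most
\[
C\,2^{-h(v_0-s_0)}\big\|(2^{kc_0^0}\omega G_k)_{k\ge h}\big\|_{\T^p_2}.
\]
By \eqref{conseq} and Lemma \ref{lemC}, the last norm is bounded. If $s_0=v_0$, it decays geometrically in $h$, by \eqref{room1}. In both cases we can sum over $h\ge-C$.

Only boundedly many $\mu$ contribute to $S_lU_k$ when $l\le[\gamma k]$. Hence \eqref{reg} gives
\[
|S_lU_k|\lesssim\omega^2G_k,\qquad[\rho k]\le l\le[\gamma k].
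\]
By \eqref{conseq} and Lemma \ref{lemC}, the sequence $F_k=\omega L_k^{s_+}G_k$ is bounded in $\T^t_1$. If $s<0$, Lemma \ref{low} with $V_k=S_{[\gamma k]}U_k$ finishes the proof. If $s\ge0$, we apply it with $V_k=S_{[\rho k]}U_k$. There remain the terms $\Delta_lU_k$ with $[\rho k]<l\le[\gamma k]$, which occur only if $\gamma=\delta<1$. For them
\[
\|\Delta_lU_k\|_{h^p_s}\lesssim2^{ks}\|\omega G_k\|_{L^p}\lesssim2^{k(s-c_0^0)}=2^{-k(1-\gamma)v_0},
\]
and these bounds can be summed over $l\le k$ and $k$.

\subsection{The case $\delta=1$}
Let $U_k$ be the $k$-th term of \eqref{para}, let $K=\{a\}$, and put $G_k=2^{km}\wt E_kg_a\prod_{j\ne a}A_kg_j$. By \eqref{pw3}, Proposition \ref{inputs} and \eqref{master},
\[
|\pa^\alpha U_k|\lesssim2^{k|\alpha|}\omega^2G_k,\qquad G\in\Cl_2[e^\eta],\qquad e^\eta=m+c_a^\eta+\sum_{j\ne0,a}\wt d_j^\eta\le\eta\rho n-\wt d_0^\eta.
\]
Now $c_0^0=s$. So \eqref{conseq} and Lemma \ref{lemC} give
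\begin{equation}\label{d1}
\|2^{ks}\omega G_k\|_{\T^p_2}\lesssim1,\qquad\|L_k^{s_+}\omega G_k\|_{\T^t_2}\lesssim1.
\end{equation}
We claim that also
\begin{equation}\label{d2}
\|\omega G\|_{\T^t_1}\lesssim1\qquad\text{if }s\le0\text{ or }\rho=0.
\end{equation}
If $s>0$ or $m<m_0(K)$, then $e^0<0$ for small $\varepsilon$, and the second assertion of Lemma \ref{lemC} applies. Otherwise (C3) shows that either $d_b^0>0$ for some $b\ne0,a$, or $p_a\le1$ and $\rho<1$. Then $G\in\Cl_1[e^\eta]$ by Proposition \ref{inputs} (2) or (1), and the first assertion applies. This proves \eqref{d2}.

If $s\ge0$ and $l>[\rho k]$, the derivative bounds and \eqref{reg} give
\begin{equation}\label{d3}
2^{ls}|\Delta_lU_k|\lesssim\min\{2^{(l-k)s},2^{k-l}\}\,2^{ks}\omega G_k.
\end{equation}

\medskip\noindent\textit{Case} (i): $s<0$, or $s=0$ and either $p<\infty$ or $\rho=0$.
If $(p,s)\ne(\infty,0)$, use \eqref{d2} and Lemma \ref{low} with $V_k=U_k$. Otherwise $\rho=0$ and $t=\infty$, and \eqref{d2} gives $\|\sum_kU_k\|_{L^\infty}\lesssim1$.

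\medskip\noindent\textit{Case} (ii): $s>0$ and either $p<\infty$ or $\rho=0$.
Lemma \ref{low}, with \eqref{d1} or \eqref{d2}, handles $\sum_kS_{[\rho k]}U_k$. For the remaining terms we fix $l-k$, apply (F2), \eqref{d3} and \eqref{d1}, and sum a geometric series.

\medskip\noindent\textit{Case} (iii): $s\ge0$, $p=\infty$ and $\rho=1$.
Lemma \ref{low} handles $\sum_kS_kU_k$ in the same way. For $h\ge1$, (F1), \eqref{d3}, \eqref{shift} and \eqref{d1} give $\|\sum_k\Delta_{k+h}U_k\|_{h^\infty_s}\lesssim h2^{-h}$, which is summable.

\medskip\noindent\textit{Case} (iv): $s\ge0$, $p=\infty$ and $0<\rho<1$.
Here $d_0^1=\rho n+s$. We show that $2^{ks}\|G_k\|_{L^\infty}$ is bounded in $\ell^{q_s}$. If $m<m_1(K)$, this follows from $e^1<-s$. If $m=m_1(K)$, then no $j\ne a$ is borderline, by (C2), and $e^1=-s$. Proposition \ref{inputs} (3) bounds the sequence in $\ell^r$, where $1/r=\sum_{j\in H_1(K)}1/p_j$, and (C4) gives $r\le q_s$.

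For $s=0$ we conclude that $\|\sum_kU_k\|_{L^\infty}\lesssim1$. For $s>0$, the $L^\infty$ version of \eqref{d3} holds for all $l\ge0$. So $2^{ls}\|\Delta_l\sum_kU_k\|_{L^\infty}$ is bounded in $\ell^2$, and (F2) applies.

This proves Theorem \ref{main1}.\qed

\section{Proof of Theorem \ref{main2}}\label{sec5}

Assume \eqref{bdd}. By Baire's theorem and the Fatou property, the norms of the operators $T_\sigma$ are uniformly bounded on bounded subsets of $S^m_{\rho,\delta}(N)$.

Fix an even $\phi\in\Sh$ with $\phi\ge0$, $\widehat\phi\ge0$, $\phi(0)=1$, spectrum in $\{|\xi|\le(10nN)^{-1}\}$, and $\phi(y_0)=0$ for some $y_0$. One can take $\phi=(\phi_0(x)\cos rx_1)^2$, where $r$ is small and $\widehat\phi_0\ge0$ is even with small support. Then $\phi\gtrsim1$ on $[-\pi,\pi]^n$. Let $\varphi_0\in C_0^\infty(\{|\xi|<1/2\})$ equal $1$ for $|\xi|\le1/4$.

Take $\sigma=\prod_j\varphi_0(\xi_j)$, and let every $f_j$ be the same sum of $I$ widely separated translates of $\phi$. By (F2) we get $I^{1/p}\lesssim I^{\sum1/p_j}$. Hence $1/p\le\sum_j1/p_j$.

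For the other conditions we use lattice examples in the spirit of \cite{KMT,Shida}, with Rudin-Shapiro polynomials in place of Wainger's functions. For $J=1,2,4,\dots$ and $1\le j\le N$, there is a trigonometric polynomial $\Pi_{j,J}(x)=\sum_{\nu\in\Z^n}\epsilon_{j,\nu}e^{i\nu\cdot x}$ with frequencies in $[-4J,4J]^n$ such that
\[
|\epsilon_{j,\nu}|=1\ \text{ on }[-3J,3J]^n,\qquad\|\Pi_{j,J}\|_{L^{p_j}([-\pi,\pi]^n)}\lesssim J^{n-v_j}.
\]
For $p_j\le2$, take a smooth cutoff at scale $J$ as coefficients. For $p_j>2$, take a tensor product of Rudin-Shapiro polynomials, which is $O(J^{n/2})$ everywhere. Put $Z=100nN$.

\begin{prop}\label{test}
Let $\emptyset\ne H\subset\{1,\dots,N\}$ and $\eta\in\{0,1\}$. Let $z=Z$; if $|H|\ge2$ or $\delta=1$, we also allow $z=0$. Write $\lambda=2^k$, $L=L_k$, $R=R_k$. There are functions $f_j=f_{j,k}$, $j\in H$, with spectra in $\{|\xi|\approx\lambda\}$ and $\|f_j\|_{h^{p_j}_{s_j}}\lesssim1$, that have the following property. For every
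\[
\Pi(x)=\sum_{\mu\in\Z^n\cap[0,\lambda/R)^n}b_\mu e^{i\mu\cdot x},\qquad|b_\mu|\le1,
\]
there is a symbol $\sigma_k$ in a fixed bounded subset of $S^m_{\rho,\delta}(N)$ such that
\begin{equation}\label{testeq}
T_{\sigma_k}(f_1,\dots,f_N)=\lambda^{m-(1-\gamma)n+\sum_{j\in H}c_j^\eta}\,e^{i\lambda zx_1}\,\Pi(Rx)\,\phi(L^\eta x)^{|H|}\prod_{j\notin H}f_j
\end{equation}
whenever the remaining $f_j$ have spectra in $\{|\xi|\le L/4\}$. On the support of $\sigma_k$ we have $|\xi_j|\approx\lambda$ for $j\in H$ and $|\xi_j|<L/2$ for $j\notin H$. If $\rho=0$, the same is true with an extra factor $e^{-i\nu'\cdot x}$ on the right of \eqref{testeq}, for any $\nu'\in\Z^n$ with $|\nu'|\le\lambda$.
\end{prop}

\begin{proof}
If $|H|=1$ and $z=0$, then $\delta=1$, and we multiply the symbol for $z=Z$ by $e^{-i\lambda Zx_1}$. In the other cases choose $z_j\in\Z^n$, $j\in H$, with $Z\le|z_j|\le NZ$ and $\sum z_j=(z,0,\dots,0)$. Put $J=\lambda/L$ and
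\[
f_j(x)=\lambda^{c_j^\eta}J^{-n}e^{i\lambda z_j\cdot x}\phi(L^\eta x)\Pi_{j,J}(Lx).
\]
By (F2), $\|f_j\|_{h^{p_j}_{s_j}}\lesssim\lambda^{c_j^\eta+s_j}J^{-v_j}L^{-\eta u_j}\approx1$.

Let $\nu=(\nu_j)_{j\in H}$ range over the lattice points with all $\nu_j\in[-3J,3J]^n$, and put $\bar\nu=\nu'+\sum\nu_j$, where $\nu'=0$ if there is no extra factor. For $\mu\in\Z^n\cap[0,\lambda/R)^n$, let $\Gamma_\mu$ be the set of $\nu$ with $L\bar\nu\in R(\mu+[0,1)^n)$. Every lattice point of $[-2J,2J]^n$ has $\gtrsim J^{n(|H|-1)}$ representations as $\sum\nu_j$. Hence $|\Gamma_\mu|\gtrsim J^{n|H|}\lambda^{-(1-\gamma)n}$. For $\nu\in\Gamma_\mu$ put
\[
a_\nu(x)=b_\mu|\Gamma_\mu|^{-1}J^{n|H|}\lambda^{-(1-\gamma)n}e^{i(R\mu-L\bar\nu)\cdot x},
\]
and put $a_\nu=0$ for all other $\nu$. If $\delta\le\rho$, then $R=L$ and $a_\nu$ is constant. In all cases $|\pa^\alpha a_\nu|\lesssim\lambda^{\delta|\alpha|}$. The symbol
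\[
\sigma_k=\lambda^m\sum_\nu a_\nu(x)\prod_{j\in H}\overline{\epsilon_{j,\nu_j}}\,\varphi_0\Big(\frac{\xi_j-\lambda z_j}L-\nu_j\Big)\prod_{j\notin H}\varphi_0\Big(\frac{\xi_j}L\Big)
\]
is a sum of terms with disjoint supports, so it is bounded in $S^m_{\rho,\delta}(N)$. Each cutoff selects one term of $\Pi_{j,J}$, and this gives \eqref{testeq}.
\end{proof}

Fix an admissible $K$ and take $H=H_\eta(K)$. Let $d=c_0^\eta$ if $0\in K$, and $d=d_0^\eta$ otherwise. By \eqref{cd}, the power of $\lambda$ in \eqref{testeq} is
\[
m-m_\eta(K)+\eta\rho n-d.
\]
If $0\notin K$, then $z=0$ is allowed. Unless stated otherwise, $f_j=\phi$ for $j\notin H$.

\medskip\noindent\textit{Necessity of} (C1).
We show that one of three choices gives
\begin{equation}\label{lower}
\|T_{\sigma_k}(f_1,\dots,f_N)\|_{h^p_s}\gtrsim\lambda^{m-m_\eta(K)}.
\end{equation}
In each case only the values on the cube $Q=L^{-\eta}[-\pi,\pi]^n$ are needed.

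(a) Suppose that $0\notin K$ and $d=0$. Take $z=0$ and $\Pi=1$. The output is nonnegative, and pairing it with $\phi$ gives \eqref{lower}.

(b) Suppose that $d=c_0^\eta$. Take $z=Z$. Let $b_\mu=1$ if $p\ge2$, and let $\Pi$ be a tensor product of Rudin-Shapiro polynomials if $p<2$. Then $\|\Pi\|_{L^p([-\pi,\pi]^n)}\gtrsim(\lambda/R)^{v_0}$; for $p<2$ this follows from $\|\Pi\|_2^2\le\|\Pi\|_\infty^{2-p}\|\Pi\|_p^p$. The output has spectrum in $\{|\xi|\approx\lambda\}$. Since $\lambda^sL^{-\eta n/p}(\lambda/R)^{v_0}\approx\lambda^{d-\eta\rho n}$, (F2) gives \eqref{lower}.

(c) Otherwise $0\notin K$ and $d=\rho(\eta u_0-s_0)>(c_0^\eta)_+$, so $\delta>\rho$ by \eqref{cd}. Take $z=0$ and $\Pi=1$, and multiply the symbol by $e^{iLx_1}$. The output has spectrum in $\{|\xi|\approx L\}$, and $L^{s-\eta n/p}\approx\lambda^{d-\eta\rho n}$ gives \eqref{lower}.

Letting $k\to\infty$, we obtain $m\le m_\eta(K)$.

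\medskip\noindent\textit{Necessity of} (C2).
Suppose that $m=m_1(K)$ and that $j\notin K$ is borderline. Take $\eta=1$. Then $d_j^1=0$, so $j\notin H$. We reach a contradiction in each of four cases.

\smallskip\noindent\textit{Case} (i): $\rho>0$ and $j\ge1$. Here $s_j=n/p_j$ and $q=\min\{p_j,2\}>1$. Replace $f_j$ by $\sum_{0\le l\le[\rho k]}\phi(2^l\cdot)$. This function is nonnegative and is $\gtrsim k$ on $Q$, so the lower bound \eqref{lower} gains a factor $k$. On the other hand, $\|\Delta_lf_j\|_{L^q}\lesssim2^{-ln/q}$, and $\Delta_lf_j=0$ for $l>k$. By (F2) and (F3), $\|f_j\|_{h^{p_j}_{s_j}}\lesssim\|f_j\|_{h^q_{n/q}}\lesssim k^{1/q}$. Thus $k\lesssim k^{1/q}$, which is false.

\smallskip\noindent\textit{Case} (ii): $\rho>0$ and $j=0$. Here $s=n/p-n$ and $p<\infty$. Choice (a) shows that the functions $L_k^n\phi(L_k\cdot)^{|H|}\phi^{N-|H|}$ are bounded in $h^p_s$. They converge to a positive multiple of the Dirac mass, which therefore belongs to $h^p_s$. But its square function in (F1) is $\gtrsim|x|^{-n/p}$ near the origin.

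\smallskip\noindent\textit{Case} (iii): $\rho=0$ and $j\ge1$. Here $s_j=v_j$ and $q=\min\{p_j,2\}>1$. Replace $f_j$ by
\[
\phi(x)\sum_{l=1}^I2^{-ln}e^{i2^lZx_1}\Pi_{j,2^l}(x)=\phi(x)\sum_{\nu'}\alpha_{\nu'}e^{i\nu'\cdot x}.
\]
Then $\sum|\alpha_{\nu'}|\gtrsim I$, and $\|f_j\|_{h^{p_j}_{s_j}}\lesssim I^{1/q}$ by (F2). Let $k$ be large compared with $I$. For each $\nu'$ with $\alpha_{\nu'}\ne0$, take the symbol used for \eqref{lower}, built with the extra factor $e^{-i\nu'\cdot x}$. Translate it by $\nu'$ in the variable $\xi_j$, and multiply it by $|\alpha_{\nu'}|/\alpha_{\nu'}$. These symbols have disjoint supports, so their sum stays in a bounded set. Its output is $\sum|\alpha_{\nu'}|$ times the output in \eqref{lower}. Thus $I\lesssim I^{1/q}$, which is false.

\smallskip\noindent\textit{Case} (iv): $\rho=0$ and $j=0$. Here $\delta=0$, $s=-v_0$ and $p<\infty$. With $z=0$, Proposition \ref{test} gives $\|\phi^N\Pi\|_{h^p_s}\lesssim1$ for all $k$ and all $|b_\mu|\le1$.

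If $p\le2$, take random signs $b_\mu$. Since $\widehat\phi\ge0$ has small support, $|\la D\ra^s(\phi^Ne^{i\mu\cdot x})|\gtrsim\la\mu\ra^{-n/2}$ for $|x|\le1$. Khintchine's inequality gives $k^{1/2}\lesssim1$. If $p>2$, take $b_\mu=1$. Then $\phi^N\Pi$ has a nonnegative Fourier transform, so $2^{ls}|\Delta_l(\phi^N\Pi)|\gtrsim2^{ln/p}$ on $\{|x|\le2^{-l-1}\}$ for $C\le l<k$. By (F1), $k^{1/p}\lesssim1$. Both conclusions are false for large $k$.

\medskip
For the last two conditions $\delta=1$, and we superpose symbols as in Ching's example \cite{Ching}. We restrict $k$ to the multiples of a large integer. Then the $\sigma_k$ have disjoint supports, so their sums stay in a bounded set. Moreover, $T_{\sigma_k}$ annihilates $f_{j,k'}$ for $j\in H$ and $k'\ne k$. We take $z=0$ and $\Pi=1$.

\medskip\noindent\textit{Necessity of} (C3).
Suppose that $m=m_0(K)$, $s\le0$ and $H_0(K)=\{a\}$. With $\eta=0$, the output \eqref{testeq} is $\phi^N$ for every $k$. Sum the $\sigma_k$ and the $f_{a,k}$ over $I$ values of $k$. By (F2),
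\[
I\lesssim\Big\|\sum_kf_{a,k}\Big\|_{h^{p_a}_{s_a}}\lesssim I^{1/\min\{p_a,2\}},
\]
so $p_a\le1$. If $\rho=1$, then $2^{ks_a}|f_{a,k}|\lesssim\phi$, and the right side improves to $I^{1/2}$. Hence $\rho<1$ as well.

\medskip\noindent\textit{Necessity of} (C4).
Suppose that $m=m_1(K)$, $0<\rho<1$, $p=\infty$ and $s\ge0$. Take $\eta=1$ and sum over $I\le k\le I/\rho$. The number of terms is comparable to $I$. We claim that we can arrange
\[
\Big\|\sum_kf_{j,k}\Big\|_{h^{p_j}_{s_j}}\lesssim I^{1/p_j},\qquad j\in H.
\]
For $p_j\le2$ this is (F2). For $p_j>2$ we have $2^{ks_j}|f_{j,k}|\lesssim L_k^{n/p_j}\phi(L_k\cdot)$. If $p_j<\infty$, the sum of these majorants is $\lesssim\omega(x)(2^{-I}+|x|)^{-n/p_j}$, and (F2) gives the claim. If $p_j=\infty$, replace $f_{j,k}$ by $f_{j,k}(\cdot+y_0/L_k)$ and multiply $\sigma_k$ by $e^{-i\xi_j\cdot y_0/L_k}$. The output is unchanged, and $\sum_k\phi(L_kx+y_0)\lesssim1$ because $\phi(y_0)=0$. This proves the claim.

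Now multiply $\sigma_k$ by $e^{i\zeta_kx_1}$, where $\zeta_k=2^I$ if $s=0$ and $\zeta_k=2^k$ if $s>0$. The total output is
\[
g=\phi^{N-|H|}\sum_k2^{-ks}e^{i\zeta_kx_1}\phi(L_kx)^{|H|},
\]
and $L_k\le2^I\le2^k$ in every term. If $s=0$, then $g$ has spectrum in $\{|\xi|\approx2^I\}$, so $\|g\|_{bmo}\gtrsim|g(0)|\gtrsim I$. If $s>0$, then $2^{ks}|\Delta_kg|\gtrsim1$ on $[0,2^{-I})^n$ for each $k$ in the sum, so (F1) gives $\|g\|_{bmo_s}\gtrsim I^{1/2}$. Letting $I\to\infty$, we obtain $1/q_s\le\sum_{j\in H}1/p_j$.

This proves Theorem \ref{main2}.\qed

\section{Appendix}

We justify the reduction at the start of Section \ref{sec4}. For $z=(z_1,\dots,z_N)\in(\Z^n)^N$, let $\sigma_z$ be the symbol obtained by multiplying the kernel of $T_\sigma$ by $\prod_j\varphi(x-y_j-z_j)$, that is,
\[
\sigma_z(x,\xi)=\frac1{(2\pi)^{Nn}}\int\sigma(x,\xi-\zeta)e^{-iz\cdot\zeta}\prod_j\widehat\varphi(\zeta_j)\,d\zeta.
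\]
Then $\sigma=\sum_z\sigma_z$. Integration by parts and Peetre's inequality show that, for every $C$, the symbols $\la z\ra^C\sigma_z$ form a bounded subset of $S^m_{\rho,\delta}(N)$.

For $z_0\in\Z^n$, the function $\varphi(\cdot-z_0)T_{\sigma_z}(f_1,\dots,f_N)$ is unchanged if each $f_j$ is multiplied by $\chi(\cdot-z_0+z_j)$. The symbol class is invariant under translations in $x$. So the estimate of Section \ref{sec4} gives
\[
\|\varphi(\cdot-z_0)T_{\sigma_z}(f_1,\dots,f_N)\|_{h^p_s}\lesssim\la z\ra^{-C}\prod_{j=1}^N\|\chi(\cdot-z_0+z_j)f_j\|_{h^{p_j}_{s_j}}.
\]
Take the $\ell^p$ norm in $z_0$, and use (F4), H\"older's inequality and $1/p\le\sum_j1/p_j$. We find that $T_{\sigma_z}$ has norm $O(\la z\ra^{-C})$. Summing over $z$, with $C$ large, gives \eqref{bdd}.

\end{document}
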